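\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-random singular spectrum of full dimension]{Non-random singular spectrum of full dimension for multidimensional ergodic operators}
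\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 2$ we construct ergodic Jacobi operators on $\Z^d$ with purely singular continuous spectrum, whose spectral measures are almost surely equivalent to one non-random measure of Hausdorff dimension one. The modulus of continuity of this measure can be taken arbitrarily close to Lipschitz. Thus the mutual singularity theorem of Deift and Simon has no general multidimensional analogue, even for singular spectrum of full dimension. The construction also applies to the low energy spectrum of Schr\"odinger operators on $\R^d$ with bounded stationary potentials.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Let $(T^n)_{n\in\Z^d}$ be an ergodic action on a probability space $(\Omega,\PP)$. Bounded measurable functions $a_1,\dots,a_d:\Omega\to(0,\infty)$ and $b:\Omega\to\R$ define an ergodic family of Jacobi operators on $\ell^2(\Z^d)$,
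\begin{equation} \label{eq_H}
(H_\omega\psi)(n)=b(T^n\omega)\psi(n)+\sum_{i=1}^d\bigl[a_i(T^n\omega)\psi(n+e_i)+a_i(T^{n-e_i}\omega)\psi(n-e_i)\bigr].
\end{equation}
We write $m_{\omega,n}$ for the spectral measure of $H_\omega$ and $\delta_n$, and $N=\E\, m_{\omega,0}$ for the density of states measure.

The spectrum of $H_\omega$ and its three components are non-random as closed sets. For the measure class of the singular part one expects the opposite:
\begin{itemize}
\item[(DS)] For $\PP\times\PP$-a.e.\ $(\omega,\omega')$, the singular parts of the spectral measures of $H_\omega$ and of $H_{\omega'}$ are mutually singular.
\end{itemize}
When $d=1$, Deift and Simon \cite{DS} proved (DS) for Schr\"odinger operators on the set where the Lyapunov exponent is positive, and Marx \cite{M} extended this to Jacobi matrices with $\E\abs{\log a_1}<\infty$. The statement is useful because it forces a non-random spectral measure to be absolutely continuous. It enters in this way in the theory of Aubry duality \cite{GJLS}; see also \cite{AJM}.

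In arbitrary dimension, (DS) holds whenever $N$ is absolutely continuous. Indeed, if a Lebesgue null set $S$ carries the singular part of $H_{\omega'}$, then $\E\, m_{\omega,n}(S)=N(S)=0$ for all $n$. This covers the Anderson model with a bounded single site density \cite{W}; for more general Anderson type Hamiltonians see \cite{JL}.

These results leave open what remains of (DS) for $d\geq2$ when $N$ is not absolutely continuous. Must a non-random singular component be thin, say of Hausdorff dimension zero, or at least less than one? Does some continuity property of $N$, weaker than absolute continuity, imply (DS)? Our main result gives a negative answer on the whole scale of Hausdorff measures.

\begin{theorem} \label{thm_main}
Let $d\geq2$, and let $\varphi:(0,1]\to[1,\infty)$ be non-increasing with $\varphi(r)\to\infty$ as $r\to0$. There are a continuous Borel measure $\sigma$ with support $\R$ and an ergodic family \eqref{eq_H} with $\E\abs{\log a_i}<\infty$ for all $i$, such that the following hold.
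\begin{enumerate}
\item[(i)] $\sigma$ is singular, and $\sigma(I)\leq 3\abs{I}\varphi(\abs{I})$ for every interval $I$ with $0<\abs{I}\leq1$.
\item[(ii)] For $\PP$-a.e.\ $\omega$ and every $n\in\Z^d$, the measure $m_{\omega,n}$ is equivalent to the restriction of $\sigma$ to $[-2d,2d]$.
\item[(iii)] $H_\omega$ and $H_{\omega'}$ are unitarily equivalent for $\PP\times\PP$-a.e.\ $(\omega,\omega')$.
\end{enumerate}
\end{theorem}

In particular, the spectrum is almost surely $[-2d,2d]$ and is purely singular continuous. With $\varphi(r)=1+\log(1/r)$, the spectral measures and $N$ vanish on every set of Hausdorff dimension less than one.

The fixed energy form of (DS) fails as well. In one dimension, (DS) is derived from the fact that at a given energy with positive Lyapunov exponent the Green's function almost surely stays bounded. In our example, (ii), the theorem of de la Vall\'ee Poussin and Fubini's theorem give
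\[
\PP\Bigl\{\lim_{y\downarrow0}\im\langle\delta_0,(H_\omega-E-iy)^{-1}\delta_0\rangle=\infty\Bigr\}=1
\]
for $\sigma$-a.e.\ $E\in[-2d,2d]$. For the above choice of $\varphi$, these energies form a set of dimension one in every subinterval of the spectrum.

\begin{remark}
The proof needs $d\geq2$ and says nothing about $d=1$. It does not give a positive lower bound on the $a_i$, and we do not know whether one can take $a_i\equiv1$. However, the phenomenon does not depend on degenerate hopping: Theorem \ref{thm_cont} establishes it for $-\Delta+V_\omega$ on $\R^d$, with $V_\omega$ bounded and Lipschitz.
\end{remark}

Our operators are separable, so $m_{\omega,0}$ is a convolution of $d$ independent one-dimensional spectral measures. Separable models are a familiar source of multidimensional examples; see \cite{DGS,DFG}. The one-dimensional factors will be limits of finite gap operators. At each step we open many small gaps, centered on an arithmetic progression. This multiplies each one-dimensional spectral density by a rapidly oscillating random factor, whose fluctuations are of order one. Convolution averages out these fluctuations. It preserves the periodic mean, because all factors use the same progression. Hence the $d$-dimensional density is multiplied by a \emph{non-random} periodic function, up to a small error. Iterating produces a generalized Riesz product $\sigma$.

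Sec.~\ref{sec_proof} contains the proof of Theorem \ref{thm_main}. The fluctuations are controlled by an exact orthogonality relation (Lemma \ref{lem_orth}), which leads to the averaging statement (Lemma \ref{lem_conv}). Propositions \ref{prop_step} and \ref{prop_limit} carry out the iteration. In Sec.~\ref{sec_cont} we apply the same propositions to Schr\"odinger operators on $\R^d$.

\section{Proof of the Main Theorem} \label{sec_proof}

We begin with notation for finite gap operators. Put
\begin{equation} \label{eq_case1}
W=[-2,2],\qquad R_0(z)=z^2-4,\qquad \kappa=1/\pi.
\end{equation}
A \emph{finite gap set} $\fe$ is obtained from $W$ by removing finitely many open intervals $(\alpha_j,\beta_j)$, whose closures are disjoint and lie in the interior of $W$. Let
\[
R_\fe(z)=R_0(z)\prod_j(z-\alpha_j)(z-\beta_j).
\]
On $\prod_j(\alpha_j,\beta_j)$ consider the probability measure
\begin{equation} \label{eq_law}
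P_\fe(\ud\mu)=\frac1{Z_\fe}\prod_{i<j}\abs{\mu_i-\mu_j}\prod_j\frac{\ud\mu_j}{\abs{R_\fe(\mu_j)}^{1/2}},
\end{equation}
and associate with each $\mu$ the function
\begin{equation} \label{eq_rho}
\rho_\mu(E)=\kappa\,\frac{\prod_j\abs{E-\mu_j}}{\abs{R_\fe(E)}^{1/2}}\,1_\fe(E).
\end{equation}
For fixed $\fe$, the functions $\rho_\mu$ are bounded in $L^{3/2}$, uniformly in $\mu$.

Let $\Omega_1=([0,2]\times[-2,2])^\Z$ be the compact space of coefficient sequences $(a(n),b(n))_{n\in\Z}$ of one-dimensional Jacobi matrices. We use the following classical facts; see \cite[Chs.~8, 9]{T} and \cite[Ch.~5]{S}.

\begin{prop} \label{prop_fg}
For each finite gap set $\fe$ there is a shift invariant probability measure $\PP_\fe$ on $\Omega_1$ under which the spectral measure of $\delta_0$ is $\rho_\mu(E)\,\ud E$, with $\mu$ distributed according to $P_\fe$. Moreover, $\int\log a(0)\,\ud\PP_\fe=\log\capa(\fe)$.
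\end{prop}

Here $\PP_\fe$ is Haar measure on the isospectral torus, and the $\mu_j$ are the Dirichlet eigenvalues. The Abel map conjugates the shift to a rotation. Its Jacobian is a constant multiple of $\det\bigl(\mu_j^{i-1}\abs{R_\fe(\mu_j)}^{-1/2}\bigr)$, which gives \eqref{eq_law}. The last assertion is the Thouless formula, since the Lyapunov exponent vanishes on $\fe$ and the density of states is the equilibrium measure.

From here through Proposition \ref{prop_limit}, we use only three features of \eqref{eq_case1}: $W\subset[-2,2]$ is an interval with integer endpoints, the zeros of $R_0$ are simple and are endpoints of $W$, and
\begin{equation} \label{eq_mass}
\int\rho_\mu(E)\,\ud E\leq2\quad\text{for all $\fe$ and $\mu$.}
\end{equation}

We first study the factor produced by a progression of small gaps. Fix a finite union $A\subset[-2,2]$ of compact intervals of positive length. For small $\epsilon>0$ set
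\[
G_j=\bigl(\epsilon(j-\tfrac18),\epsilon(j+\tfrac18)\bigr),\qquad J=\{j\in\Z:\overline{G_j}\subset A\},\qquad \Gamma=\bigcup_{j\in J}\overline{G_j}.
\]
Let $R$ be the monic polynomial with simple zeros at the endpoints of the $G_j$, $j\in J$. Let $Q$ be the probability measure on $\prod_{j\in J}G_j$ with density proportional to $\prod_{i<j}\abs{t_i-t_j}\prod_j\abs{R(t_j)}^{-1/2}$. For $t$ distributed according to $Q$, define
\[
F(z)=\frac{\prod_{j\in J}(z-t_j)}{\sqrt{R(z)}},\qquad z\in\C\setminus\Gamma,
\]
with the branch for which $F(\infty)=1$. Then $F>0$ on $\R\setminus\Gamma$. Whenever we regard $F$ as a function on $\R$, we set $F=0$ on $\Gamma$. Finally, for $0<\tau<1/4$, let $\chi_\tau$ be the indicator function of $\{u\in\R:\dist(u,\Z)\geq\frac18+\tau\}$. Constants below do not depend on $\epsilon$ or $t$.

\begin{lemma} \label{lem_det}
For every $t$,
\begin{enumerate}
\item[(i)] $\abs{\log F(z)}\leq2/\dist(z,\Gamma)$;
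\item[(ii)] $\int_{-4}^4\abs{F(x+iy)}^2\,\ud x\leq C$ for $\epsilon\leq y\leq1$;
\item[(iii)] $\int_{-4}^4\chi_\tau(x/\epsilon)F(x)^2\,\ud x\leq C_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation} \label{eq_xi}
\log F(z)=\int_\Gamma\frac{\xi(s)}{z-s}\,\ud s,
\end{equation}
where on $G_j$ the function $\xi$ equals $-\frac12$ to the left of $t_j$ and $\frac12$ to the right. This gives (i).

For (ii) we use the classical argument for conjugates of bounded functions \cite[Ch.~VII]{Z}. If $y\geq\epsilon$, the $\epsilon$-periodization of the Poisson kernel at height $y$ is at most $\epsilon^{-1}\coth\pi<4/(3\epsilon)$. So $\Gamma$ has harmonic measure at most $1/3$ at $x+iy$, and \eqref{eq_xi} gives $\abs{\arg F(x+iy)}\leq\pi/6$. Hence $\abs{F}^2\leq2\re F^2$ on $\{\im z\geq\epsilon\}$. The function $\re F^2$ is bounded and harmonic there, so
\[
\frac1\pi\int_\R\frac{\abs{F(x+iy)}^2}{1+x^2}\,\ud x\leq2\re F^2(i+iy)\leq2\mathrm{e}^4 .
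\]

If $\chi_\tau(x/\epsilon)=1$, then \eqref{eq_xi} gives
\[
\abs{\log F(x)-\log F(x+i\epsilon)}\leq\frac12\int_{\abs{s-x}\geq\tau\epsilon}\frac{\epsilon\,\ud s}{(x-s)^2}=\frac1\tau .
\]
Thus (iii) follows from (ii).
\end{proof}

Let $p=\E F$. The next lemma is a computation of Heine--Christoffel type. Reducing torus averages to determinants of gap integrals in this way is standard in Whitham averaging \cite{FFM}.

\begin{lemma} \label{lem_orth}
There are non-random points $\lambda_j\in G_j$ such that $p=D/\sqrt R$, where $D(z)=\prod_j(z-\lambda_j)$ satisfies
\begin{equation} \label{eq_periods}
\int_{G_j}D(x)\abs{R(x)}^{-1/2}\,\ud x=0,\qquad j\in J.
\end{equation}
Moreover,
\begin{equation} \label{eq_exp}
F(z)=p(z)\Bigl(1+\sum_{j\in J}\frac{X_j}{z-\lambda_j}\Bigr),
\end{equation}
where the $X_j$ are real random variables with $\E X_j=0$ and $\E X_iX_j=0$ for $i\neq j$.
\end{lemma}

\begin{proof}
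Let $n=\abs{J}$, $\Pi(z)=\prod_j(z-t_j)$, and $\ell_j(f)=\int_{G_j}f\abs{R}^{-1/2}\,\ud x$. The Vandermonde determinant $\Delta(t)$ has constant sign on $\prod_jG_j$. Therefore the expectation of a function $f(t)$ is obtained, up to a constant, by applying $\ell_j$ in each variable $t_j$ to $\Delta(t)f(t)$.

The product $\Delta(t)\Pi(z)$ is the Vandermonde determinant of $(t,z)$, which is antisymmetric in $t_j$ and $z$. So the monic polynomial $D=\E\,\Pi$ satisfies $\ell_j(D)=0$ for all $j$. It therefore has a zero $\lambda_j$ in each $G_j$. Partial fractions give \eqref{eq_exp} with $X_j=\Pi(\lambda_j)/D'(\lambda_j)$, and $\E X_j=0$.

Similarly, $\Delta(t)(z-w)\Pi(z)\Pi(w)$ is the Vandermonde determinant of $(t,w,z)$. Let $\mathcal V$ be the space of real polynomials of degree at most $n+1$ annihilated by all $\ell_j$. Then
\[
K(z,w)=(z-w)\,\E\,\Pi(z)\Pi(w)
\]
is an antisymmetric element of $\mathcal V\otimes\mathcal V$. A non-zero element of $\mathcal V$ vanishes somewhere in each $G_j$, so it has degree at least $n$. Hence $\dim\mathcal V\leq2$. Since $D\in\mathcal V$, we obtain $K(z,w)=\widetilde D(z)D(w)-D(z)\widetilde D(w)$ for some polynomial $\widetilde D$. Thus $K(\lambda_i,\lambda_j)=0$, which for $i\neq j$ says that $\E X_iX_j=0$.
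\end{proof}

On the scale $\epsilon$, the mean $p$ is described by the $1$-periodic function
\[
g(u)=\frac{\abs{\sin\pi u}}{\sqrt{\sin^2\pi u-\sin^2(\pi/8)}}\quad\text{if }\dist(u,\Z)>\tfrac18,\qquad g(u)=0\quad\text{otherwise.}
\]

\begin{lemma} \label{lem_mean}
As $\epsilon\to0$, the following hold.
\begin{enumerate}
\item[(i)] $p(x)\,\ud x\to\ud x$ vaguely.
\item[(ii)] For each $\tau$, $\chi_\tau(x/\epsilon)\bigl(p(x)-g(x/\epsilon)\bigr)\to0$ uniformly on compact subsets of the interior of $A$.
\item[(iii)] $\sum_j\E X_j^2\leq C\epsilon$.
\item[(iv)] For each real $x\notin A$, $p(x)\to1$, and $F(x)\to1$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
On the upper half plane take a primitive of $p$ that is real near $+\infty$, and let $\gamma$ be its imaginary part. (This primitive is a comb map in the sense of \cite{MO}.) Then $\partial_y\gamma=\re p$ and $\partial_x\gamma=\im p$. The boundary values of $p$ are real off $\Gamma$ and purely imaginary on the $G_j$. By \eqref{eq_periods}, $\gamma$ vanishes on $B=\R\setminus\bigcup_{j\in J}G_j$. Extend $\gamma$ to $\C$ as an even function of $y=\im z$. It is continuous, and it is harmonic off $B$.

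Near infinity $p(z)=1+c/z+O(z^{-2})$ with $c$ real. Since $\gamma$ vanishes near both ends of $\R$, we have $c=0$. Hence $\gamma-\abs{y}\to0$ at infinity. This difference is superharmonic off $B$ and zero on $B$, so $\gamma\geq\abs y$. In particular $\gamma\geq0$, and so $\gamma$ is subharmonic on $\C$.

Let $\mathfrak g$ be the Green's function of $\C\setminus[-1,1]$ with pole at infinity, and put
\[
\gamma_*(\zeta)=\frac1\pi\,\mathfrak g\Bigl(\frac{\cos\pi\zeta}{\cos(\pi/8)}\Bigr).
\]
This function is continuous and $1$-periodic. It vanishes on $B_*=\{u\in\R:\dist(u,\Z)\geq\frac18\}$ and is harmonic elsewhere. The difference $\gamma_*-\abs{\im\zeta}$ is bounded, and the upward normal derivative of $\gamma_*$ on the interior of $B_*$ is $g$. The function $\epsilon\gamma_*(z/\epsilon)-\gamma(z)$ is bounded, superharmonic off $\epsilon B_*$, and zero on $\epsilon B_*\subset B$. The maximum principle for bounded functions yields
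\begin{equation} \label{eq_squeeze}
\abs y\leq\gamma(z)\leq\epsilon\gamma_*(z/\epsilon)\leq\abs y+C\epsilon .
\end{equation}
The distributional Laplacian of $\gamma$ is the measure $2p(x)\,\ud x$ on $\R$, so \eqref{eq_squeeze} implies (i). The gradient estimate for the harmonic function $\gamma-y$ gives
\begin{equation} \label{eq_p1}
\abs{p(z)-1}\leq C\epsilon/\im z,\qquad\im z>0 .
\end{equation}

For (ii), let $j_\epsilon$ be integers such that $\epsilon j_\epsilon$ stays in a compact subset of the interior of $A$. The functions $\epsilon^{-1}\gamma(\epsilon(j_\epsilon+\zeta))$ lie between $\abs{\im\zeta}$ and $\gamma_*(\zeta)$. On any bounded open subset of $\C\setminus B_*$ they are harmonic once $\epsilon$ is small. Every subsequential limit differs from $\gamma_*$ by a bounded harmonic function on $\C\setminus B_*$ with zero boundary values, so it equals $\gamma_*$. Since $\gamma_*$ is continuous and vanishes on $B_*$, the convergence is locally uniform on $\C$. By odd reflection, the normal derivatives converge locally uniformly on the interior of $B_*$. This is (ii).

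By \eqref{eq_p1}, there is $C_0\geq1$ such that $\abs p\geq\frac12$ on the line $\im z=C_0\epsilon$. On this line Lemma \ref{lem_orth} gives
\[
\E\abs{F(z)}^2\geq\frac14\sum_j\frac{\E X_j^2}{\abs{z-\lambda_j}^2}.
\]
Integrating over $\re z\in[-4,4]$ and using Lemma \ref{lem_det}(ii), we obtain (iii).

Finally, let $x\notin A$ be real. By Lemma \ref{lem_det}(i), $p$ is uniformly bounded in a fixed disc around $x$. So $p(x)\to1$ by \eqref{eq_p1} and Vitali's theorem. By \eqref{eq_exp} and (iii), the variance of $F(x)$ is $O(\epsilon)$. This proves (iv).
\end{proof}

Let $h$ be the $d$-fold convolution of $g$ on $\T=\R/\Z$. The substitution $\cos\pi u=\cos(\pi/8)\cos k$ turns $g(u)\,\ud u$ into $\ud k/\pi$ on $[0,\pi]$. Therefore $\int_\T g=1$ and $\widehat g(1)=-\sin^2(\pi/8)\neq0$. Also, $g\geq1$ on a set of measure $\frac34$, and $g\in L^r(\T)$ for all $r<2$. Since $d\geq2$, it follows that
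\begin{equation} \label{eq_h}
h\in L^3(\T),\qquad h\geq\tfrac12,\qquad\int_\T h=1,\qquad h\text{ is not constant.}
\end{equation}

The following lemma is the heart of the construction. Its proof needs at least two factors.

\begin{lemma} \label{lem_conv}
Let $w_1,\dots,w_d\geq0$ be continuous functions with compact support in the interior of $A$, and let $F_1,\dots,F_d$ be independent copies of $F$. Then
\[
\lim_{\epsilon\to0}\E\,\bigl\lVert(w_1F_1)*\dots*(w_dF_d)-(w_1*\dots*w_d)\,h(\cdot/\epsilon)\bigr\rVert_1=0 .
\]
\end{lemma}

\begin{proof}
Fix $\tau$, and put $Y_i=w_i\,\chi_\tau(\cdot/\epsilon)F_i$ and $Z_i=\E Y_i=w_i\,\chi_\tau(\cdot/\epsilon)p$. By Lemma \ref{lem_mean}(i) and (ii),
\[
\E\norm{w_iF_i}_1\to\int w_i,\qquad
\E\norm{w_iF_i-Y_i}_1\to\int w_i\cdot\int_\T(1-\chi_\tau)g .
\]
By independence, replacing every $w_iF_i$ by $Y_i$ causes an expected $L^1$ error whose upper limit as $\epsilon\to0$ tends to zero with $\tau$.

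Next we replace $Y_i$ by $Z_i$. The functions $Z_i$ are uniformly bounded by Lemma \ref{lem_mean}(ii), and they vanish within distance $\tau\epsilon$ of every $\lambda_j$. Hence Lemma \ref{lem_orth} and Lemma \ref{lem_mean}(iii) give, for every $s\in\R$,
\begin{equation} \label{eq_var}
\E\abs{\widehat Y_i(s)-\widehat Z_i(s)}^2=\sum_j\E X_j^2\,\Bigl\lvert\int\frac{Z_i(x)\mathrm{e}^{-2\pi isx}}{x-\lambda_j}\,\ud x\Bigr\rvert^2\leq C_\tau\,\epsilon\log^2\frac1\epsilon .
\end{equation}
Write
\[
Y_1*\dots*Y_d-Z_1*\dots*Z_d=\sum_{i=1}^d(Y_i-Z_i)*U_i,
\]
where $U_i$ is the convolution of the $Z_l$ with $l<i$ and the $Y_l$ with $l>i$. Each of these $d-1\geq1$ functions is supported in $[-2,2]$ and, by Lemma \ref{lem_det}(iii), is bounded in $L^2$. So $\norm{U_i}_2\leq C_\tau$. Moreover, $U_i$ is independent of $Y_i$. Plancherel's theorem and \eqref{eq_var} now give
\[
\E\norm{(Y_i-Z_i)*U_i}_2^2\leq C_\tau\,\epsilon\log^2\frac1\epsilon .
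\]
All supports lie in $[-2d,2d]$, so the expected $L^1$ norms also tend to zero.

By Lemma \ref{lem_mean}(ii), we may further replace $Z_i$ by $w_i\,(\chi_\tau g)(\cdot/\epsilon)$. We claim that for all $f_1,\dots,f_d\in L^1(\T)$,
\begin{equation} \label{eq_twoscale}
\bigl\lVert(w_1f_1(\cdot/\epsilon))*\dots*(w_df_d(\cdot/\epsilon))-(w_1*\dots*w_d)\,(f_1*\dots*f_d)(\cdot/\epsilon)\bigr\rVert_1\to0 .
\end{equation}
Both terms are multilinear in the $f_i$, with $L^1$ norm at most $C\prod_i\norm{f_i}_{L^1(\T)}$. So it suffices to consider $f_i(u)=\mathrm{e}^{2\pi in_iu}$. If all $n_i$ are equal, the two terms coincide. Otherwise the second term is zero, and the convolution of two factors with different $n_i$ tends to zero in $L^1$, by the Riemann--Lebesgue lemma and bounded convergence. This proves \eqref{eq_twoscale}.

Apply \eqref{eq_twoscale} with $f_i=\chi_\tau g$. As $\tau\to0$, the $d$-fold convolution of $\chi_\tau g$ tends to $h$ in $L^1(\T)$, and the lemma follows.
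\end{proof}

We return to finite gap sets. For a $d$-tuple $\bmu=(\mu^1,\dots,\mu^d)$ put
\[
\nu_{\bmu}=\rho_{\mu^1}*\dots*\rho_{\mu^d}.
\]
This function is supported in $dW=\{dx:x\in W\}$. Call $\fe$ \emph{full} if $\fe+\fe=2W$. If $\fe$ is full, then $\nu_{\bmu}>0$ a.e.\ on $dW$. For two factors this holds because $\rho_\mu>0$ on the interior of $\fe$. It then follows for more factors by induction, because $\rho_\mu>0$ a.e.\ near both endpoints of $W$.

\begin{prop} \label{prop_step}
Let $\fe$ be a full finite gap set and let $0<\theta<1$. For all sufficiently small $\epsilon>0$ there are a full finite gap set $\fe'$ with $\capa(\fe')\geq(1-\theta)\capa(\fe)$, and a coupling of $P_\fe$ and $P_{\fe'}$, with the following property. If $(\bmu,\bmu')$ consists of $d$ independent copies of the coupling, then
\[
\E\,\norm{\nu_{\bmu'}-\nu_{\bmu}\,h(\cdot/\epsilon)}_1\leq\theta .
\]
\end{prop}

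\begin{proof}
Let $\eta>0$ be less than half the length of every component of $\fe$, and put $A=\{x:\dist(x,\R\setminus\fe)\geq\eta\}$. If $\eta$ is small enough, there is a continuous function $0\leq\vartheta\leq1$, with compact support in the interior of $A$, such that
\begin{equation} \label{eq_cut}
\int(1-\vartheta)\rho_\mu\leq\frac{\theta}{d\,2^{d+1}}\quad\text{for all }\mu .
\end{equation}
Fix $\eta$ and $\vartheta$, and let $\fe'=\fe\setminus\bigcup_{j\in J}G_j$.

To see that $\fe'$ is full, let $E\in2W$. Choose components $I,I'$ of $\fe$ such that $O=I\cap(E-I')$ is not empty. If $\abs O<\eta$, then $O$ contains an endpoint of $I$ and an endpoint of $E-I'$. So for $x\in O$ neither $x$ nor $E-x$ belongs to $A$. If $\abs O\geq\eta$, then $\Gamma$ and $E-\Gamma$ together cover at most $\frac12\abs O+O(\epsilon)$ of $O$. In both cases, for small $\epsilon$ independent of $E$, some $x$ satisfies $x,E-x\in\fe'$.

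For the capacity, multiply the equilibrium density of $\fe$ by $\frac43 1_{\fe'}$ on $A$, leaving it unchanged elsewhere. The resulting densities are supported in $\fe'$ and converge weakly in $L^{3/2}$ to the original one. Their masses and logarithmic energies therefore converge. Hence $\capa(\fe')\to\capa(\fe)$.

Write the variables belonging to $\fe'$ as $(\mu,t)$, where $\mu$ refers to the old gaps and $t$ to the new ones. By \eqref{eq_rho} and \eqref{eq_law},
\[
\rho_{(\mu,t)}=\rho_\mu F,\qquad
\frac{\ud P_{\fe'}}{\ud(P_\fe\otimes Q)}(\mu,t)=\mathrm{const}\cdot\prod_iF(\mu_i)\prod_{e:\,R_\fe(e)=0}F(e)^{-1/2}.
\]
The number of factors on the right does not depend on $\epsilon$, and the points $\mu_i$ and $e$ are at distance at least $\eta$ from $A$. By Lemmas \ref{lem_det}(i) and \ref{lem_mean}(iv), the product is bounded and tends to $1$ in probability. So the total variation distance between $P_{\fe'}$ and $P_\fe\otimes Q$ tends to zero. We couple $(\mu,t)\sim P_\fe\otimes Q$ with $\mu'\sim P_{\fe'}$ so that $\mu'=(\mu,t)$ with probability $1-o(1)$.

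The norm to be estimated is bounded uniformly in $\epsilon,\bmu,\bmu'$, by \eqref{eq_mass}, \eqref{eq_h} and H\"older's inequality. It therefore suffices to show, for fixed $\bmu$ and with $\rho_i=\rho_{\mu^i}$, that
\begin{equation} \label{eq_goal}
\limsup_{\epsilon\to0}\E\,\norm{(\rho_1F_1)*\dots*(\rho_dF_d)-\nu_{\bmu}\,h(\cdot/\epsilon)}_1\leq\theta/2 .
\end{equation}

Put $w_i=\vartheta\rho_i$. We have
\[
\E\int(1-\vartheta)\rho_iF_i=\int(1-\vartheta)\rho_i\,p\to\int(1-\vartheta)\rho_i .
\]
Indeed, near $A$ the function $\rho_i$ is continuous and Lemma \ref{lem_mean}(i) applies, while away from $A$ we have $p\to1$ boundedly. By \eqref{eq_mass} and \eqref{eq_cut}, replacing all $\rho_i$ by $w_i$ in the first term of \eqref{eq_goal} costs at most $\theta/4$ in the limit. The same bound holds for the second term, because $h(\cdot/\epsilon)\to1$ weakly in $L^3(dW)$. Now \eqref{eq_goal} follows from Lemma \ref{lem_conv}.
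\end{proof}

We now iterate. The measure $\sigma$ will be an infinite product, and its singularity is an instance of Kakutani's criterion \cite{K}.

\begin{prop} \label{prop_limit}
There are a continuous measure $\sigma$ with support $\R$ satisfying Theorem \ref{thm_main}(i), finite gap sets $\fe_k$ with $\inf_k\capa(\fe_k)>0$, and random variables $\bmu_k$ with laws $P_{\fe_k}^{\otimes d}$ on a common probability space, such that almost surely $\nu_{\bmu_k}(E)\,\ud E$ converges weakly to a measure equivalent to $\sigma|_{dW}$.
\end{prop}

\begin{proof}
After decreasing $\varphi$, we may assume that $r\varphi(r)\to0$ as $r\to0$. Let $h_L$ be obtained by averaging $h$ over the intervals $[l/L,(l+1)/L)$, $l\in\Z$. Then $\frac12\leq h_L\leq L$, and $h_L\to h$ in $L^3(\T)$. By \eqref{eq_h}, there is $q<1$ such that $\int_\T\sqrt{h_L}\leq q$ for all large $L$.

We choose full sets $\fe_k$, integers $L_k,M_k$, and numbers $\theta_k$ by induction, starting from $\fe_0=W$ and $L_0=M_0=\theta_{-1}=1$. We write
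\[
\nu_k=\nu_{\bmu_k},\qquad s_k(E)=h_{L_k}(M_kE),\qquad\pi_k=s_1\cdots s_k,\qquad\pi_0=1.
\]
Let $\mathcal D_k$ be the partition of $\R$ into the intervals $[l/M_k,(l+1)/M_k)$. Let $\bar\nu_k$ be obtained by averaging $\nu_k$ over the cells of $\mathcal D_{k+1}$.

Suppose that $\fe_k,L_k,M_k$ have been chosen. Since $\nu_k>0$ a.e.\ on $dW$, there is $c_k>0$ with
\begin{equation} \label{eq_ck}
\E\int_{dW\cap\{\nu_k<2c_k\pi_k\}}\pi_k\,\ud E\leq2^{-k}.
\end{equation}
Put $\theta_k=\min\{2^{-k}c_k,\theta_{k-1}/2\}$. By H\"older's inequality we can choose $L=L_{k+1}$ so that $\int_\T\sqrt{h_L}\leq q$ and
\[
\norm{\nu_k\,(h-h_L)(M\,\cdot)}_1\leq\theta_k/3
\]
for all integers $M\geq1$ and all values of $\bmu_k$. Next choose a multiple $M_{k+1}$ of $2M_kL_k$ so large that
\begin{equation} \label{eq_M}
L_{k+1}\,\E\norm{\nu_k-\bar\nu_k}_1\leq\theta_k/3,\qquad L_1\cdots L_{k+1}\leq\varphi(1/M_{k+1}),
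\end{equation}
and that Proposition \ref{prop_step} applies to $\fe_k$ with $\theta=\theta_k/3$ and $\epsilon=1/M_{k+1}$. This defines $\fe_{k+1}$ and the joint law of $(\bmu_k,\bmu_{k+1})$. We realize $(\bmu_k)$ as a Markov chain with these joint laws. Adding the three errors, we get
\begin{equation} \label{eq_step}
\E\,\norm{\nu_{k+1}-\bar\nu_ks_{k+1}}_1\leq\theta_k .
\end{equation}
The capacities are bounded below because $\sum_{k\geq0}\theta_k\leq1$.

On each cell of $\mathcal D_{k+1}$, the function $\pi_k$ is constant and $s_{k+1}$ has mean one. So the integral of $\pi_l$ over such a cell is the same for all $l\geq k$. By \eqref{eq_M}, this integral is at most $\varphi(1/M_{k+1})/M_{k+1}$, which tends to zero. Hence $\pi_l\,\ud E$ converges vaguely to a continuous $1$-periodic measure $\sigma$, and
\begin{equation} \label{eq_cells}
\sigma(I)=\int_I\pi_k\,\ud E>0,\qquad I\in\mathcal D_{k+1}.
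\end{equation}
In particular $\sigma$ has support $\R$. An interval $I$ with $1/M_{k+1}\leq\abs I\leq1/M_k$ is covered by cells of $\mathcal D_{k+1}$ of total length at most $3\abs I$. Therefore
\[
\sigma(I)\leq3\abs I\,L_1\cdots L_k\leq3\abs I\varphi(\abs I).
\]

The nesting of the partitions also gives $\int_0^1\sqrt{\pi_k}=\prod_{j=1}^k\int_\T\sqrt{h_{L_j}}\leq q^k$. Within $[0,1)$, the set $\{\pi_k>1\}$ thus has Lebesgue measure at most $q^k$. By \eqref{eq_cells}, its complement has $\sigma$-measure at most $q^k$. The Borel--Cantelli lemma shows that $\sigma$ is singular.

It remains to identify the limit of $\nu_k$. Put $v_k=\bar\nu_k/\pi_k$. The function $\bar\nu_ks_{k+1}$ is constant on the cells of $\mathcal D_{k+2}$, and averaging is a contraction in $L^1$. So \eqref{eq_cells} and \eqref{eq_step} give
\[
\E\norm{v_{k+1}-v_k}_{L^1(\sigma)}=\E\norm{\bar\nu_{k+1}-\bar\nu_ks_{k+1}}_1\leq\theta_k .
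\]
Almost surely, then, $v_k$ converges in $L^1(\sigma)$ to a function $v$ supported in $dW$, and $\E\norm{v-v_k}_{L^1(\sigma)}\leq2\theta_k$. The measures $\nu_k\,\ud E$ and $v_k\sigma$ give the same mass to every cell of $\mathcal D_{k+1}$. Hence $\nu_k\,\ud E\to v\sigma$ weakly.

Finally, \eqref{eq_ck}, \eqref{eq_M} and Markov's inequality give
\[
\E\,\sigma\bigl(dW\cap\{v=0\}\bigr)\leq\E\,\sigma\bigl(dW\cap\{v_k<c_k\}\bigr)+\frac{2\theta_k}{c_k}\leq2^{-k}+\frac{3\theta_k}{c_k}\leq4\cdot2^{-k}.
\]
Letting $k\to\infty$, we see that almost surely $v>0$ $\sigma$-a.e.\ on $dW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\Omega=\Omega_1^d$, with the product of the $d$ shift actions. For $\omega=(\omega_1,\dots,\omega_d)$, let $H_\omega$ be the sum of the Jacobi matrices with coefficients $\omega_i$, the $i$th one acting in the $i$th variable. Then $m_{\omega,0}$ is the convolution of their spectral measures at the origin. Its moments are continuous in $\omega$, so $\omega\mapsto m_{\omega,0}$ is weakly continuous.

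Take $\sigma$ and $\fe_k$ from Proposition \ref{prop_limit}. Along a subsequence, $\PP_{\fe_k}$ converges weakly to a shift invariant measure $\PP_\infty$ on $\Omega_1$. Under $\PP_{\fe_k}^{\otimes d}$, the measure $m_{\omega,0}$ has the law of $\nu_{\bmu_k}\ud E$. So under $\PP_\infty^{\otimes d}$ it has the law of the limit in Proposition \ref{prop_limit}.

For a finite measure $m$, the density of its $\sigma$-continuous part is the limit of the ratios $m(I)/\sigma(I)$ over the cells $I\in\mathcal D_k$ containing a given point. It is therefore jointly measurable in $m$ and the point, and equivalence to $\sigma|_{dW}$ is a Borel condition on $m$. It follows that $m_{\omega,0}$ is $\PP_\infty^{\otimes d}$-a.s.\ equivalent to $\sigma|_{[-2d,2d]}$. By stationarity, the same is true of all $m_{\omega,n}=m_{T^n\omega,0}$.

The function $\log a(0)$ is upper semicontinuous and bounded above on $\Omega_1$. Hence
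\[
\int\log a(0)\,\ud\PP_\infty\geq\inf_k\log\capa(\fe_k)>-\infty .
\]
Decompose $\PP_\infty$ into ergodic components. For almost every $d$-tuple $(\PP_1,\dots,\PP_d)$ of components, $\log a(0)$ is integrable under each $\PP_i$, and (ii) holds under $\PP=\PP_1\otimes\dots\otimes\PP_d$. Fix such a tuple. The measure $\PP$ is ergodic for the $\Z^d$-action, and the off-diagonal coefficients are almost surely positive. This proves (i) and (ii).

For (iii), consider the densities with respect to $\sigma$ of the measures $\langle\delta_n,1_{(\cdot)}(H_\omega)\delta_{n'}\rangle$. They form a matrix that is jointly measurable in $(\omega,E)$. Its rank $r(\omega,E)$ is the spectral multiplicity function of $H_\omega$, which is a unitary invariant up to $\sigma$-null sets. So for each $n$ we have $r(T^n\omega,E)=r(\omega,E)$ for $\PP\otimes\sigma$-a.e.\ $(\omega,E)$. By ergodicity and Fubini's theorem, $r$ agrees a.e.\ with a function of $E$ alone. Thus almost all $H_\omega$ have the same measure class and the same multiplicity function, and so they are unitarily equivalent.
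\end{proof}

\section{An application: Schr\"odinger operators on $\R^d$} \label{sec_cont}

Finite gap potentials on the line satisfy the same formulas \eqref{eq_law} and \eqref{eq_rho}. In this setting the trace formula keeps the limiting potential bounded, provided all gaps lie in a fixed interval.

\begin{theorem} \label{thm_cont}
Let $d\geq2$, and let $\varphi$ be as in Theorem \ref{thm_main}. There are a continuous measure $\sigma$ with support $\R$ satisfying Theorem \ref{thm_main}(i), and an $\R^d$-ergodic family of uniformly Lipschitz potentials with $\abs{V_\omega}\leq d$, such that the following holds for $H_\omega=-\Delta+V_\omega$ and almost every $\omega$. For every Borel set $S\subset(-\infty,1)$,
\[
1_S(H_\omega)=0\quad\Longleftrightarrow\quad\sigma\bigl(S\cap[0,1)\bigr)=0 .
\]
Moreover, the restrictions of almost all $H_\omega$ to their spectral subspaces for $(-\infty,1)$ are unitarily equivalent.
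\end{theorem}

Thus the spectrum below energy $1$ is the interval $[0,1)$. It is purely singular continuous there, with a non-random measure class that can be taken to have dimension one.

\begin{proof}
Replace \eqref{eq_case1} by
\[
W=[0,1],\qquad R_0(z)=z,\qquad\kappa=1/(2\pi).
\]
For a finite gap set $\fe\subset W$, consider the isospectral torus of finite gap potentials $u$ for which $-\ud^2/\ud x^2+u$ has spectrum $\fe\cup[1,\infty)$. We use the following facts from \cite[Ch.~1]{GH}.

The Abel map linearizes translations. As in Proposition \ref{prop_fg}, Haar measure $\PP_\fe$ is therefore translation invariant, and under it the Dirichlet eigenvalues $\mu_j=\mu_j(0)$ have the law $P_\fe$. The diagonal Green's function at the origin is
\begin{equation} \label{eq_green}
G_u(0,0;z)=\frac1{2\sqrt{-z}}\prod_j\frac{\mu_j-z}{\sqrt{(\alpha_j-z)(\beta_j-z)}} .
\end{equation}
Finally, one has the trace formulas
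\begin{equation} \label{eq_trace}
u(x)=\sum_j\bigl(\alpha_j+\beta_j-2\mu_j(x)\bigr),\qquad
u(x)^2-\tfrac12u''(x)=\sum_j\bigl(\alpha_j^2+\beta_j^2-2\mu_j(x)^2\bigr).
\end{equation}

For any bounded potential $u$, let $m_u$ be the measure with $G_u(0,0;z)=\int(E-z)^{-1}\,m_u(\ud E)$. For finite gap $u$, formula \eqref{eq_green} shows that the restriction of $m_u$ to $W$ is $\rho_\mu\,\ud E$. It also gives $m_u(W)\leq2G_u(0,0;-1)\leq\mathrm{e}^{1/2}$, so \eqref{eq_mass} holds. Proposition \ref{prop_limit} is therefore available, and it provides $\sigma$ and the sets $\fe_k$.

By \eqref{eq_trace}, $\abs u\leq1$ and $\abs{u''}\leq4$, and hence $\abs{u'}\leq4$. Let $\Omega_1$ now be the space of $4$-Lipschitz functions $u:\R\to[-1,1]$. It is compact under locally uniform convergence. Along a subsequence, $\PP_{\fe_k}$ converges weakly to a translation invariant measure $\PP_\infty$ on $\Omega_1$.

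For $\omega=(u_1,\dots,u_d)\in\Omega_1^d$ put
\[
V_\omega(x)=\sum_{i=1}^du_i(x_i),\qquad m_\omega=m_{u_1}*\dots*m_{u_d}.
\]
The Green's function depends continuously on $u\in\Omega_1$, and each $m_u$ is supported in $[-1,\infty)$. So $\omega\mapsto m_\omega$ is vaguely continuous. Under $\PP_{\fe_k}^{\otimes d}$ all $m_{u_i}$ are supported in $[0,\infty)$. The restriction of $m_\omega$ to $(-\infty,1)$ then depends only on their restrictions to $W$, and it has the same law as the restriction of $\nu_{\bmu_k}\ud E$. By Proposition \ref{prop_limit}, the restriction of $m_\omega$ to $(-\infty,1)$ is $\PP_\infty^{\otimes d}$-a.s.\ equivalent to $\sigma|_{[0,1)}$.

As before, we pass to a product $\PP$ of ergodic components for which this remains true. It is ergodic under the translations $T^x$, $x\in\R^d$. By stationarity and Fubini's theorem, for $\PP$-a.e.\ $\omega$ the same equivalence holds for $m_{T^x\omega}$ at Lebesgue a.e.\ $x$.

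For every cube $\Lambda$ and every bounded Borel set $S$,
\[
\tr\bigl(1_\Lambda1_S(H_\omega)1_\Lambda\bigr)=\int_\Lambda m_{T^x\omega}(S)\,\ud x .
\]
In one dimension this holds because the two sides, as measures in $S$, have the same Borel transform. The general case follows by taking tensor products. Since $1_S(H_\omega)=0$ exactly when all these traces vanish, the first assertion follows.

The unitary equivalence is obtained as in Theorem \ref{thm_main}(iii). One uses any fixed orthonormal basis of $L^2(\R^d)$ in place of $(\delta_n)$, and the translations by $\mathbb Q^d$, which act ergodically by continuity.
\end{proof}

\end{document}
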